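\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Rad}{Rad}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title{Faith's problem on $R$-projectivity is wild}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 16D40, 03E35. Secondary: 16E30, 03E55, 03E15, 03C75.}
\keywords{Dual Baer Criterion, testing ring, Whitehead problem, trivial extension, Weak Diamond, strongly compact cardinal.}

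\begin{abstract}
Faith asked in 1976 for a characterization of the right testing rings, that is, of the rings $R$ over which all $R$-projective right modules are projective. Consistently, these are just the right perfect rings, and Trlifaj showed that consistently there are others. We prove in ZFC that a ring has a Whitehead test module for projectivity if and only if one of its trivial extensions is right testing. In particular, $\Z_{(p)}\ltimes\Q$ is testing exactly when all Whitehead $\Z_{(p)}$-modules are free.

We then solve Faith's problem in the negative, assuming either the Weak Diamond (e.g., V = L) or the existence of a strongly compact cardinal: every ring is a factor of a right testing ring, and no set of sentences of $L_{\infty\infty}$ characterizes the right testing rings. Thus large cardinals decide the existence of non-perfect testing rings. Under the Weak Diamond, we also show that the set of countable right testing rings is neither analytic nor coanalytic.
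\end{abstract}

\maketitle

\section{Introduction}

Injectivity of a module can be tested on the inclusions of right ideals into the ring; this is Baer's Criterion. Reversing the arrows, one calls a (right $R$-) module $M$ \emph{$R$-projective} if the map $\Hom_R(M,R)\to\Hom_R(M,R/I)$ is onto for each right ideal $I$. The ring $R$ is \emph{right testing}, or satisfies the \emph{Dual Baer Criterion}, if all $R$-projective modules are projective. Right perfect rings have this property by Sandomierski \cite{S}, and Faith \cite[p.~175]{F} asked for a characterization of all rings that have it.

There is a model of ZFC + GCH, satisfying Shelah's Uniformization Principle SUP \cite{ES}, in which the right testing rings are exactly the right perfect ones \cite{AIPY}, \cite{T1}. In that model, Faith's question is answered by Bass' descending chain condition on principal left ideals. On the other hand, Trlifaj \cite{T2} proved under V = L that the ring of eventually constant sequences over a field of cardinality $\leq 2^{\aleph_0}$ is testing. He later extended this to all small semiartinian von Neumann regular rings with primitive factors artinian \cite{T3}, and showed that the Weak Diamond $\Phi$ can replace Jensen's Diamond in the argument \cite{T4}. To our knowledge, all the non-perfect examples in the literature are regular and semiartinian. By contrast, commutative noetherian rings and commutative domains are never testing unless they are artinian \cite{H}, \cite{T2}.

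These results leave open what the answer to Faith's question is when it is not `right perfect'. In \cite{T3}, Trlifaj also asked for the boundary line between the non-perfect rings for which the criterion fails in ZFC and those for which it is independent of ZFC. We will show that both problems have negative solutions, in precise senses.

In Section \ref{versus}, we identify Faith's problem with a general form of the Whitehead problem. Recall from \cite{T1} that an $A$-module $T$ is a \emph{p-test module} if $\Ext^1_A(N,T)=0$ holds only for projective modules $N$. We prove in ZFC that $A$ has a p-test module if and only if some trivial extension $A\ltimes B$ is right testing. For instance, the ring $\Z\ltimes\Q$ is testing whenever all Whitehead groups are free. So the consistency result of \cite{T2} can be traced back to Shelah's theorem of 1974 \cite{Sh}.

Our main result, Theorem \ref{main}, assumes either $\Phi$ or the existence of one strongly compact cardinal. It has two parts:
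\begin{itemize}
\item every ring is a factor of a right testing ring;
\item for each infinite cardinal $\mu$, there are two $L_{\infty\mu}$-equivalent rings of the same cardinality, exactly one of which is right testing.
\end{itemize}
In the large cardinal case, the same holds within the class of commutative rings. By the first part, the Dual Baer Criterion implies no non-trivial property inherited by factor rings. By the second, it has no characterization by conditions on boundedly many elements of the ring, however large the bound and however complicated the conditions.

Section \ref{countable} deals with Trlifaj's boundary line. We construct a Borel family of countable rings in which the line can be located exactly, and neither of its sides is analytic or coanalytic. So under $\Phi$, no analogue of Bass' chain condition exists even for countable rings.

The proofs use Sandomierski's argument for perfect rings, the results of \v Saroch and Trlifaj \cite{ST} on test modules under $\Phi$, and the periodicity theorem of Benson and Goodearl \cite{BG}. Test modules for relative projectivity were studied in \cite{LS}. Standard terminology can be found in \cite{AF}, \cite{EM} and \cite{K}.

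\section{$R$-projectivity versus vanishing of Ext}\label{versus}

A module $M$ is \emph{$B$-projective} if $\Hom(M,B)\to\Hom(M,B/H)$ is onto for each submodule $H$ of $B$. For fixed $M$, the class of all such $B$ is closed under submodules, factor modules and finite direct sums \cite[16.12]{AF}. If $\Ext^1(M,H)=0$ for all $H\subseteq B$, then $M$ is $B$-projective, and the converse holds when $B$ is injective. Note also that a product of two rings is right testing if and only if both factors are.

The following argument is the core of Sandomierski's theorem (cf.\ \cite{S}, \cite{KV}).

\begin{lemma}\label{cover} An $R$-projective module which has a projective cover is projective.
\end{lemma}
\begin{proof} Let $M$ be $R$-projective and $\pi:P\to M$ a projective cover with kernel $L$. Take $f\in\Hom_R(P,R)$ and put $I=f(L)$. The map $M\to R/I$ induced by $f$ lifts to some $g:M\to R$. Then $h=f-g\pi$ satisfies $h(P)\subseteq I=h(L)$, so $P=L+\Ker h$. As $L$ is superfluous, $h=0$, and hence $f(L)=0$. The maps $f$ separate the points of $P$, so $L=0$.
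\end{proof}

For a ring $A$ and an $A$-$A$-bimodule $B$, the \emph{trivial extension} $A\ltimes B$ is the group $A\oplus B$ with the multiplication $(a,b)(a',b')=(aa',ab'+ba')$. It has $A$ both as a subring and as the factor by the square-zero ideal $B$.

\begin{theorem}\label{reduction} The ring $R=A\ltimes B$ is right testing if and only if each $(A\oplus B)$-projective right $A$-module is projective.
\end{theorem}
\begin{proof} Assume that $R$ is right testing, and let $N$ be an $(A\oplus B)$-projective $A$-module. Each projection $R\to R/I$ is an epimorphism of $A$-modules with domain $A\oplus B$. Since $\Hom_R(N\otimes_AR,-)\cong\Hom_A(N,-)$, the module $N\otimes_AR$ is $R$-projective, and hence projective. So $N\cong(N\otimes_AR)\otimes_RA$ is a projective $A$-module.

For the converse, let $M$ be $R$-projective. Then $M$ is projective relative to the $R$-module $R/B\oplus B$. The latter is annihilated by $B$, and it is just the $A$-module $A\oplus B$. Any map from $M$ into one of its factors vanishes on $MB$. So $N=M/MB$ is an $(A\oplus B)$-projective $A$-module, and it is projective by assumption.

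Consider the projective $R$-module $P=N\otimes_AR$. The isomorphism $P/PB\cong M/MB$ lifts to a map $\pi:P\to M$ with $M=\pi(P)+MB$ and $\Ker\pi\subseteq PB$. Since $B^2=0$, the submodules $MB\subseteq M$ and $PB\subseteq P$ are superfluous. Thus $\pi$ is a projective cover, and Lemma \ref{cover} applies.
\end{proof}

\begin{corollary}\label{equiv} The following are equivalent for a ring $A$:
\begin{enumerate}
\item $A$ has a p-test right module;
\item $A\ltimes A^{(\lambda)}$ is right testing for all sufficiently large cardinals $\lambda$;
\item $A\ltimes B$ is right testing for some bimodule $B$.
\end{enumerate}
In particular, a right testing ring that is not right perfect exists if and only if some non-right perfect ring has a p-test right module.
\end{corollary}
\begin{proof} Let $T$ be a p-test module. For $\lambda$ large, its injective hull $E(T)$ is a factor of $A^{(\lambda)}$. Then each $A^{(\lambda)}$-projective module $N$ is $E(T)$-projective, so $\Ext^1_A(N,T)=0$ and $N$ is projective. Hence (1) implies (2) by Theorem \ref{reduction}. Clearly, (2) implies (3). If (3) holds, then the product of all submodules of the right module $A\oplus B$ is a p-test module, again by Theorem \ref{reduction}.

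For the last claim, use (3) with $B=0$ in one direction. In the other, use (2) and the fact that factors of right perfect rings are right perfect.
\end{proof}

\begin{example}\label{whitehead} Let $V$ be a discrete valuation domain with the quotient field $Q$. Each submodule of $Q$ is isomorphic to $0$, $V$ or $Q$. So a module $N$ is $(V\oplus Q)$-projective if and only if $\Ext^1_V(N,V)=0$, that is, $N$ is a Whitehead module. By Theorem \ref{reduction},
\[
V\ltimes Q\text{ is testing}\iff\text{all Whitehead $V$-modules are free.}
\]
For $V=\Z_{(p)}$, the right-hand side holds under V = L \cite[Chapter XII]{EM}. We obtain a countable commutative local testing ring of Krull dimension one.

Similarly, $\Z\ltimes\Q$ is testing if and only if every abelian group $N$ with $\Ext(N,H)=0$ for all $H\subseteq\Q$ is free. This holds whenever all Whitehead groups are free. It fails under MA + $\neg$CH, which yields a non-free group $N$ with $\Ext(N,\Z^{(\omega)})=0$ \cite[Chapter XII]{EM}.
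\end{example}

\section{The wildness of the class of testing rings}\label{wild}

By $\Phi$ we mean the Weak Diamond $\Phi_\kappa(E)$ for all regular uncountable cardinals $\kappa$ and all stationary sets $E\subseteq\kappa$. It is a consequence of V = L. We will use it only through the following results of \v Saroch and Trlifaj; see \cite[Theorem 2.10]{ST}, and \cite[Lemma 2.9]{ST} with the paragraph following its proof.

\begin{theorem}\label{st} Assume $\Phi$, and let $A$ be a ring.
\begin{enumerate}
\item Let $\mu\geq|A|$ be infinite, and let $N$ have projective dimension $\leq n<\omega$. If $\Ext^i_A(N,A^{(\mu)})=0$ for all $0<i\leq n$, then $N$ is projective.
\item Let $\kappa$ be regular and uncountable, and $H$ a module with $|H|\leq\kappa$. Let $N$ be the union of a continuous chain $(N_\alpha\mid\alpha<\kappa)$ of $<\kappa$-generated submodules. If $\Ext^1_A(-,H)$ vanishes on $N$ and on all the $N_\alpha$, then it vanishes on the consecutive factors of some continuous cofinal subchain.
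\end{enumerate}
\end{theorem}

An uncountable cardinal $\kappa$ is \emph{strongly compact} if each $\kappa$-complete filter extends to a $\kappa$-complete ultrafilter. Such a cardinal is strongly inaccessible. Ultraproducts of this kind have been applied to projective modules in \cite{ST} and \cite{CY}. We need to handle rings of arbitrary size, possibly much larger than $\kappa$. This is possible for free rings, since their countably complete ultraproducts are again free rings.

\begin{lemma}\label{free} Let $X$ be any set.
\begin{enumerate}
\item Assume $\Phi$. Then the free ring $\Z\langle X\rangle$ has a p-test module.
\item Assume that there is a strongly compact cardinal. Then both $\Z\langle X\rangle$ and the polynomial ring $\Z[X]$ have p-test modules.
\end{enumerate}
\end{lemma}
\begin{proof} (1) Put $A=\Z\langle X\rangle$. Each $A$-module $N$ fits in the standard exact sequence
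\[
0\to(N\otimes_\Z A)^{(X)}\to N\otimes_\Z A\to N\to0,
\]
and $N\otimes_\Z A$ has projective dimension $\leq1$. So $A$ has right global dimension $\leq2$. Let $F=A^{(|A|)}$. By Theorem \ref{st}(1), $F\oplus E(F)/F$ is a p-test module.

(2) Let $\kappa$ be strongly compact, and call a set \emph{small} if it has cardinality $<\kappa$. Let $A$ be either of the two rings. For $Y\subseteq X$, denote by $A_Y$ the subring generated by $Y$. Then $A$ is a free right $A_Y$-module. Let $\mathcal K$ be the class of all $A$-modules $N$ such that
\[
\Ext^1_{A_Y}(N,H)=0\quad\text{for all small $Y\subseteq X$ and all small $A_Y$-modules $H$.}
\]
We take the modules $H$ from fixed representative sets. Since
\[
\Ext^1_{A_Y}(N,H)\cong\Ext^1_A(N,\Hom_{A_Y}(A,H)),
\]
the class $\mathcal K$ is the kernel of $\Ext^1_A(-,T)$, where $T$ is the product of all the modules $\Hom_{A_Y}(A,H)$. It remains to prove that each $N\in\mathcal K$ is projective.

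First, $N$ is flat. Indeed, if $Y$ is small, then so are the character modules of all cyclic left $A_Y$-modules $C$. Hence $\Tor_1^{A_Y}(N,C)=0$, and $N$ is flat over $A_Y$. Thus $N$ is the direct limit of the flat $A$-modules $N\otimes_{A_Y}A$, where $Y$ runs over the finite subsets of $X$.

Next, we claim that $N$ embeds into a free $A$-module $F$ so that $F/N\in\mathcal K$. Let $\Omega$ be the set of all triples $(Y,H,f)$ with $Y$ and $H$ as above and $f\in\Hom_{A_Y}(N,H)$. By strong compactness, there is a $\kappa$-complete ultrafilter $\mathcal U$ on the set of all small subsets $s$ of $X\sqcup\Omega$, such that each element of $X\sqcup\Omega$ belongs to $\mathcal U$-almost all $s$.

Fix $s$. Let $Y_s$ be the union of $s\cap X$ and of all the sets $Y$ occurring in the triples from $s$. It is small. For $(Y,H,f)\in s$, the map $f$ is the composite of the $A_{Y_s}$-linear map
\[
N\to\Hom_{A_Y}(A_{Y_s},H),\qquad n\mapsto(a\mapsto f(na)),
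\]
with the evaluation at $1$. Together, these maps give an $A_{Y_s}$-linear map from $N$ into the product $H_s$ of their targets. As $\kappa$ is inaccessible, $H_s$ is small. Choose an epimorphism $F_s\to H_s$ with $F_s$ a small free $A_{Y_s}$-module. Its kernel is small and $N\in\mathcal K$, so the map $N\to H_s$ lifts to an $A_{Y_s}$-linear map $g_s:N\to F_s$. Consequently, for each $(Y,H,f)\in s$, there is an $A_Y$-linear map $h_s:F_s\to H$ with $h_sg_s=f$.

Let $F=\prod_sF_s/\mathcal U$ and $A'=\prod_sA_{Y_s}/\mathcal U$. Each element of $F_s$ is a finite expression, with integer coefficients, in variables and basis elements. There are only countably many shapes of such expressions, and $\mathcal U$ is countably complete. So each element of $F$ has a constant shape almost everywhere, and likewise for $A'$. It follows that $A'$ is the free ring (the polynomial ring, respectively) on the set $X'=\prod_sY_s/\mathcal U$, and that $F$ is a free $A'$-module on the ultraproduct of the bases of the $F_s$. Each $x\in X$ lies in almost all $Y_s$, so $X$ is identified with a subset of $X'$. Hence $A'$ and $F$ are free right $A$-modules, and the $g_s$ induce an $A$-linear map $g:N\to F$.

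Let $(Y,H,f)\in\Omega$, so that $h_s$ is defined for almost all $s$. Since $H$ is small, for each $v=(v_s)/\mathcal U\in F$ the value $h_s(v_s)$ is constant almost everywhere. This defines an $A_Y$-linear map $h:F\to H$ with $hg=f$. Taking $Y=\emptyset$ and $H=\Q/\Z$, we see that $g$ is injective. Further, $F$ is free over $A_Y$ and $\Hom_{A_Y}(g,H)$ is onto, so $\Ext^1_{A_Y}(F/g(N),H)=0$. This proves the claim.

Iterating the claim, and also taking a free resolution of $N$, we obtain exact sequences $0\to N_i\to P_i\to N_{i+1}\to0$ $(i\in\Z)$ with $N_0=N$, all $P_i$ free, and all $N_i$ flat. Their direct sum is an exact sequence $0\to M\to P\to M\to0$ with $P$ free and $M=\bigoplus_iN_i$ flat. By the theorem of Benson and Goodearl \cite{BG}, a flat module $M$ in such a sequence is projective. Hence $N$ is projective.
\end{proof}

On the negative side, we need modules which have no small factors at all.

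\begin{lemma}\label{nosmall} Let $X$ be a set of infinite cardinality $\mu$. There is a non-zero module $M$ over $\Q[X]/(x^2\mid x\in X)$ such that each proper subgroup of $M$ invariant under $X$ has index $\geq2^\mu$.
\end{lemma}
\begin{proof} Write $X=\{x_{n,\alpha}\mid n<\omega,\alpha<\mu\}$. By induction, we define modules $M_n$ annihilated by all $x_{i,\alpha}$ with $i\geq n$. Let $M_0=\Q$ and $M_{n+1}=M_n\oplus M_n^\mu$. The variables $x_{i,\alpha}$ with $i\neq n$ act on $M_{n+1}$ componentwise, while
\[
(m,(m_\beta)_{\beta<\mu})\,x_{n,\alpha}=(m_\alpha,0).
\]
These operators commute and have square zero, and $M_n=M_n\oplus0$ is a submodule of $M_{n+1}$. Let $M=\bigcup_nM_n$.

Let $U$ be an invariant subgroup and $m\in M_n\setminus U$. For $Z\subseteq\mu$, put $m_Z=(0,(m_\beta)_{\beta<\mu})\in M_{n+1}$, where $m_\beta=m$ for $\beta\in Z$, and $m_\beta=0$ otherwise. Then $m_Zx_{n,\alpha}\in U$ if and only if $\alpha\notin Z$. So the elements $m_Z$ are pairwise distinct modulo $U$.
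\end{proof}

Recall that the language $L_{\infty\mu}$ allows arbitrary conjunctions and disjunctions, and quantification over sets of fewer than $\mu$ variables. The union of these languages is $L_{\infty\infty}$. We are ready for the main theorem.

\begin{theorem}\label{main} Assume either $\Phi$, or the existence of a strongly compact cardinal.
\begin{enumerate}
\item Every ring is a factor of a right testing ring.
\item For each infinite cardinal $\mu$, there are $L_{\infty\mu}$-equivalent rings $R$ and $R'$ of the same cardinality such that $R$ is right testing, but $R'$ is not.
\end{enumerate}
If there is a strongly compact cardinal, then every commutative ring is a factor of a commutative testing ring, and the rings in {\rm(2)} can be chosen commutative.
\end{theorem}
\begin{proof} Let $A=\Z\langle X\rangle$, or $A=\Z[X]$ in the commutative case. For a set $J$, put $R_J=A\ltimes A^{(J)}$. This ring is commutative if $A$ is. By Lemma \ref{free} and Corollary \ref{equiv}, $R_\lambda$ is right testing for all sufficiently large $\lambda$.

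(1) For a suitable set $X$, the given ring is a factor of $A$, and hence of $R_\lambda$.

(2) We may assume that $\mu$ is uncountable. Take $|X|=\mu$, and choose $\lambda\geq\mu$ such that $R_\lambda$ is right testing. View the module $M$ from Lemma \ref{nosmall} as an $A$-module. It has no non-zero homomorphism into a module of cardinality $\leq\mu$. So it is trivially $(A\oplus A^{(\mu)})$-projective, but it is not projective, because $\Hom_A(M,A)=0$. By Theorem \ref{reduction}, $R_\mu$ is not right testing.

Consider the isomorphisms $R_J\to R_{J'}$ induced by bijections $J\to J'$, where $J\subseteq\lambda$, $J'\subseteq\mu$ and $|J|<\mu$. Each of them extends to another one whose domain contains any prescribed set of fewer than $\mu$ elements of $R_\lambda$. The same holds for the range and $R_\mu$. By the back-and-forth criterion \cite[Chapter 5]{D}, the rings $R_\lambda$ and $R_\mu$ are $L_{\infty\mu}$-equivalent. Finally, let $k$ be a field of cardinality $\lambda$, and put $R=R_\lambda\times k$ and $R'=R_\mu\times k$. The isomorphisms above, multiplied by the identity of $k$, show that $R$ and $R'$ are $L_{\infty\mu}$-equivalent as well.
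\end{proof}

\begin{corollary}\label{undef}
\begin{enumerate}
\item If there is a strongly compact cardinal, then there is a commutative testing ring which is not perfect.
\item Under either assumption of Theorem \ref{main}, the class of right testing rings is not axiomatizable by any set of $L_{\infty\infty}$-sentences.
\item The existence of such an axiomatization is independent of {\rm ZFC + GCH}.
\end{enumerate}
\end{corollary}
\begin{proof} For (1), take a commutative testing ring with the factor $\Z$. Part (2) holds because each set of $L_{\infty\infty}$-sentences is contained in some $L_{\infty\mu}$. For (3), note that V = L implies both GCH and $\Phi$. Under GCH + SUP, right testing means right perfect, and the descending chain condition on principal left ideals is a sentence of $L_{\omega_1\omega_1}$.
\end{proof}

\section{The boundary line for countable rings}\label{countable}

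The proof of Theorem \ref{main}(2) makes essential use of large rings. We will now see that the class of testing rings is complicated already at the countable level.

\begin{definition}\label{D} Let $K=\Q(t)$, and let $D=K[\partial]$ be the ring of differential operators, where $\partial a=a\partial+a'$ for $a\in K$. For a right $D$-module $B$, put
\[
R(B)=\begin{pmatrix}\Q&B\\0&D\end{pmatrix}=(\Q\times D)\ltimes B.
\]
\end{definition}

The ring $D$ is a countable left and right principal ideal domain which is not a skew-field. In particular, it is hereditary, and $R(B)$ is never right perfect. We denote the skew-field of fractions of $D$ by $Q$. By Theorem \ref{reduction}, $R(B)$ is right testing if and only if all $(D\oplus B)$-projective $D$-modules are projective.

A right $D$-module is the same as a $K$-space with an additive operator $\nabla$ (the action of $-\partial$) satisfying $\nabla(ma)=\nabla(m)a+ma'$. The modules of finite length are those of finite $K$-dimension. The next lemma is well known (cf.\ \cite{MR}).

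\begin{lemma}\label{ext} There are infinitely many non-isomorphic simple $D$-modules. If $L$ and $L'$ are non-zero modules of finite length, then $\Hom_D(L,L')$ has finite dimension over $\Q$, while $\Ext^1_D(L,L')$ has infinite dimension.
\end{lemma}
\begin{proof} The modules $K$ with $\nabla a=a'+na$ $(n\in\Z)$ are pairwise non-isomorphic, because $u'/u$ vanishes at infinity for each $0\neq u\in K$.

The groups $\Hom_D(L,L')$ and $\Ext^1_D(L,L')$ are the kernel and the cokernel of the operator $\varphi\mapsto\nabla\varphi-\varphi\nabla$ on $\Hom_K(L,L')\cong K^d$. In coordinates, this operator is $v\mapsto v'+Cv$ for a matrix $C$ over $K$. Its kernel has dimension $\leq d$ over the field of constants $\Q$. If $c\in\Q$ is not a pole of $C$, then $v'+Cv$ is either regular at $c$, or has a pole of order $\geq2$ there. So for fixed $0\neq e\in\Q^d$, the vectors $e/(t-c)$, with $c$ as above, are linearly independent in the cokernel.
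\end{proof}

For the rings $R(B)$, the boundary line can be drawn exactly.

\begin{lemma}\label{line} Let $B$ be a right $D$-module.
\begin{enumerate}
\item If $B$ has no non-zero injective subfactor, then $R(B)$ is not right testing. This is the case when $B$ is artinian.
\item Assume $\Phi$. If $B$ has a non-zero injective subfactor, then $R(B)$ is right testing.
\end{enumerate}
\end{lemma}
\begin{proof} Factors of injective $D$-modules are injective. So each non-zero injective module has an injective factor $I$ which contains a simple module $S$.

(1) For such $I$ and $S$, the map $\Hom_D(S,I/S)\to\Ext^1_D(S,S)$ is onto. By Lemma \ref{ext}, the socle of $I/S$ has infinite length. Hence no non-zero injective module is artinian or noetherian. If $B$ has no non-zero injective subfactor, then the injective module $Q$ has no non-zero homomorphism into a factor of $B$ or of $D$. So $Q$ is $(D\oplus B)$-projective, but not projective.

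(2) Take $S\subseteq I$ as above, with $I$ a subfactor of $B$. Then $\Ext^1_D(N,S)=0$ for each $B$-projective module $N$, so it suffices to show that $S$ is a p-test module. Let $\Ext^1_D(N,S)=0$. This condition passes to the submodules of $N$. By Lemma \ref{ext}, $N$ has no simple submodules, so it is torsion-free. We prove that $N$ is projective by induction on $|N|$.

Assume that $N$ is countable. Let $F\subseteq N$ have finite rank, and let $F_0\subseteq F$ be finitely generated of the same rank. Suppose that the torsion module $G=F/F_0$ has infinite length. Then it is the union of a strictly increasing chain $(G_n\mid n<\omega)$ of modules of finite length. The maps $\Ext^1_D(G_{n+1},S)\to\Ext^1_D(G_n,S)$ are onto. Their kernels are non-zero, by Lemma \ref{ext} and the exact sequence
\[
\Hom_D(G_n,S)\to\Ext^1_D(G_{n+1}/G_n,S)\to\Ext^1_D(G_{n+1},S)\to\Ext^1_D(G_n,S).
\]
So $\varprojlim\Ext^1_D(G_n,S)$ is uncountable, and hence so is $\Ext^1_D(G,S)$, which maps onto it. But $\Ext^1_D(F,S)=0$, so $\Ext^1_D(G,S)$ is an image of the countable group $\Hom_D(F_0,S)$, a contradiction.

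Thus all submodules of $N$ of finite rank are finitely generated. It follows that $N$ is the union of a countable chain whose consecutive factors are finitely generated and torsion-free, and hence free. So $N$ is free.

Assume that $N$ is uncountable. By induction, all its submodules of smaller cardinality are projective. If $|N|$ is singular, then $N$ is projective by Shelah's Singular Compactness Theorem \cite[Corollary 3.11]{T1}. If $|N|$ is regular, then Theorem \ref{st}(2) and the inductive premise give a filtration of $N$ with projective consecutive factors. So $N$ is projective again.
\end{proof}

It remains to show that the condition in Lemma \ref{line} is hard to decide. For this, we will stack modules of finite length on top of each other according to a tree.

\begin{lemma}\label{stack} Let $C$ and $L$ be $D$-modules of finite length. There is an exact sequence $0\to C\to W\to L\to0$ such that each submodule of $W$ is either contained in $C$ or contains $C$.
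\end{lemma}
\begin{proof} We may assume that $C,L\neq0$. Write $C/\Rad C=\bigoplus_iS'_i$ and $\Soc L=\bigoplus_jS_j$ with simple summands, and order the pairs $(i,j)$ linearly. Choose successively $\xi_{ij}\in\Ext^1_D(S_j,S'_i)$ outside the $\Q$-span of all the elements $p\xi_{kl}q$, where $(k,l)$ precedes $(i,j)$, $p\in\Hom_D(S'_k,S'_i)$ and $q\in\Hom_D(S_j,S_l)$. This is possible by Lemma \ref{ext}. Let $\xi=(\xi_{ij})\in\Ext^1_D(\Soc L,C/\Rad C)$.

Let $S$ and $S'$ be simple, and let $q:S\to\Soc L$ and $p:C/\Rad C\to S'$ be non-zero. Then $p\xi q=\sum p_i\xi_{ij}q_j\neq0$. Indeed, consider the last pair $(i,j)$ for which both $p_i$ and $q_j$ are non-zero. These maps are isomorphisms, so the vanishing of the sum would contradict the choice of $\xi_{ij}$.

As $D$ is hereditary, $\xi$ is induced by an extension $W$ of $L$ by $C$. Suppose that $U\subseteq W$ is incomparable with $C$. Choose a maximal submodule $C'$ of $C$ containing $U\cap C$. Then $(U+C')/C'$ is non-zero and has zero intersection with $C/C'$. So the extension $W/C'$ of $L$ by $C/C'$ splits over some simple submodule of $L$, contrary to the previous paragraph.
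\end{proof}

By a \emph{tree} we mean a non-empty subset of $\omega^{<\omega}$ closed under initial segments. It is \emph{ill-founded} if it has an infinite branch, and \emph{well-founded} otherwise. The \emph{Kleene--Brouwer order} is the linear order in which $u<_{KB}v$ if either $u$ properly extends $v$, or $u$ is smaller than $v$ at the first place where they differ. A tree is well-founded if and only if $<_{KB}$ well-orders it \cite[2.12]{K}.

\begin{lemma}\label{tree} There is a Borel assignment of countable $D$-modules $B_T$ to trees $T$ such that $B_T$ is artinian if $T$ is well-founded, and $B_T$ has the subfactor $Q/D$ if $T$ is ill-founded.
\end{lemma}
\begin{proof} Write $Q/D$ as the union of an increasing chain $(E_n\mid n<\omega)$ of modules of finite length. Enumerate $\omega^{<\omega}=\{u_n\mid n<\omega\}$ so that each sequence comes after its proper initial segments. Let $I=\{n\mid u_n\in T\}$. We define a strict partial order on $I$ by letting $m\prec n$ if $m<n$ and $u_m<_{KB}u_n$.

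We will construct a chain $0=B_0\subseteq B_1\subseteq\cdots$ of modules of finite length, and submodules $W_n\subseteq B_{n+1}$ for $n\in I$. If $n\notin I$, let $B_{n+1}=B_n$. If $n\in I$, put $C_n=\sum_{m\prec n}W_m\subseteq B_n$, and choose a simple module $Y_n$ which is not a composition factor of $B_n$. Apply Lemma \ref{stack} twice to obtain exact sequences
\[
0\to C_n\to V_n\to Y_n\to0,\qquad 0\to V_n\to W_n\to E_n\to0.
\]
Let $B_{n+1}$ be the pushout of $B_n$ and $W_n$ over $C_n$. So $B_{n+1}=B_n+W_n$ and $B_n\cap W_n=C_n$. Finally, let $B_T=\bigcup_nB_n$. The $n$th step depends only on $T\cap\{u_0,\dots,u_n\}$. So all the choices can be fixed in advance, and the assignment is Borel.

We claim that for each $n\in I$,
\begin{equation}\label{key}
\text{if $U\subseteq B_{n+1}$ and $U\nsubseteq B_n$, then $C_n\subseteq U$.}
\end{equation}
Indeed, $(U+B_n)\cap W_n$ properly contains $C_n$ and is comparable with $V_n$, so it contains $V_n$. Therefore $U\cap(V_n+B_n)\nsubseteq B_n$. Let $U'$ be minimal among the submodules of $U\cap(V_n+B_n)$ not contained in $B_n$. Then $U'\cap B_n$ is the unique maximal submodule of $U'$, and the corresponding simple factor is $Y_n$. The module $(V_n+B_n)/V_n\cong B_n/C_n$ does not have $Y_n$ as a composition factor, so the image of $U'$ in it is zero. Thus $U'\subseteq V_n$ and $U'\nsubseteq C_n$, whence $C_n\subseteq U'$ by the choice of $V_n$. This proves \eqref{key}.

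Assume that $T$ is well-founded, and suppose that $U_0\supsetneq U_1\supsetneq\cdots$ is a chain of submodules of $B_T$. For $U\subseteq B_T$, let $U[n]$ be the image of $U\cap B_{n+1}$ in $B_{n+1}/B_n$. For each $i$, there is $n_i\in I$ with $U_i[n_i]\supsetneq U_{i+1}[n_i]$, since otherwise $U_i=U_{i+1}$. The factors $B_{n+1}/B_n$ have finite length, so each value occurs only finitely often among the $n_i$. Thus $(n_i)$ has a strictly increasing subsequence, and along it the $u_{n_i}$ cannot be $<_{KB}$-decreasing. So there are $i<j$ with $n_i\prec n_j$. Since $U_j[n_j]\neq0$, \eqref{key} gives
\[
W_{n_i}\subseteq C_{n_j}\subseteq U_j\subseteq U_{i+1}.
\]
Then $U_{i+1}[n_i]$ is the whole of $B_{n_i+1}/B_{n_i}$, a contradiction. So $B_T$ is artinian.

Assume that $T$ has an infinite branch, and let $Z\subseteq I$ be the set of the indices of its nodes. No two elements of $Z$ are comparable in $\prec$. Let $\Delta$ be the downward closure of $Z$ in $(I,\prec)$. Note that $m\prec n\in\Delta$ implies $m\in\Delta\setminus Z$.

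We define a homomorphism $\varphi:\sum_{n\in\Delta}W_n\to Q/D$ by induction on $n\in\Delta$. On $W_n$, it is zero if $n\notin Z$, and it is the projection onto $E_n$ if $n\in Z$. This is well defined, since $W_n$ meets the sum of the preceding $W_m$ $(m\in\Delta)$ exactly in $C_n$, and both the old and the new map vanish on $C_n$. The image of $\varphi$ is $\bigcup_{n\in Z}E_n=Q/D$.
\end{proof}

As usual, countably infinite rings are coded by the points of the Polish space of all ring structures on $\omega$.

\begin{theorem}\label{boundary} There is a Borel map assigning to each pair of trees $T,T'$ a countable non-right perfect ring $R_{T,T'}$ with the following properties.
\begin{enumerate}
\item If $T$ is well-founded or $T'$ is ill-founded, then (in {\rm ZFC}) $R_{T,T'}$ is not right testing.
\item If $T$ is ill-founded and $T'$ is well-founded, then $R_{T,T'}$ is right testing under $\Phi$, and is not right testing under {\rm SUP}.
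\end{enumerate}
In particular, under $\Phi$ the set of countable right testing rings is neither analytic nor coanalytic.
\end{theorem}
\begin{proof} Let $A_{T'}$ be the commutative $\Q$-algebra with generators $x_u$ $(u\in T')$ and relations $x_u^2=0$, and $x_ux_v=0$ whenever neither of $u,v$ extends the other. It is a local ring.

Suppose that its maximal ideal is not T-nilpotent. By K\"onig's Lemma, there is an infinite sequence of generators all of whose initial products are non-zero. Their indices are distinct and pairwise comparable, so $T'$ is ill-founded. Hence if $T'$ is well-founded, then $A_{T'}$ is perfect, and so it is testing.

If $T'$ is ill-founded, then $A_{T'}$ has the factor $\Q[X]/(x^2\mid x\in X)$, where $X$ is countably infinite. By Lemma \ref{nosmall}, there is a non-zero $A_{T'}$-module without non-zero countable factors. It is $A_{T'}$-projective, but not projective.

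Put $R_{T,T'}=R(B_T)\times A_{T'}$. The module $Q/D$ is non-zero and injective, so (1) and the first half of (2) follow from the above and from Lemmas \ref{line} and \ref{tree}. The second half of (2) holds because $R_{T,T'}$ is not right perfect.

Finally, the set of well-founded trees is not analytic \cite[27.1]{K}. Under $\Phi$, fixing an ill-founded $T$ gives a Borel reduction of this set to the set of countable right testing rings. Fixing a well-founded $T'$ gives a Borel reduction of its complement.
\end{proof}

\begin{remark} The usual ring-theoretic conditions on countable rings are coanalytic. This includes being right perfect, noetherian, semiartinian or von Neumann regular, and any other condition with a single universal quantifier over ideals or sequences of elements followed by an arithmetical formula. Coanalytic sets are closed under countable unions and intersections. So by Theorem \ref{boundary}, no countable positive combination of such conditions describes either side of the boundary line from \cite{T3}. We have not determined the exact descriptive complexity of this line.
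\end{remark}

\end{document}
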